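# A short proof of the hitting-time cutoff theorems for birth and death chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Saloff-Coste showed that the hitting time of one central state determines whether a sequence of birth and death chains has a cutoff, and gives the cutoff time and a window. We give a short, self-contained proof at full strength. One argument covers total variation and separation, in continuous and discrete time. It decomposes the transition kernel at the central state and averages the error over time.

## 1. Introduction

### 1.1 The theorem

Let $K$ be an irreducible birth and death matrix on $\{0,\dots,n\}$, $n\ge1$, with $p_i=K(i,i+1)$, $q_i=K(i,i-1)$ and $q_0=p_n=0$. Let $\pi$ be its stationary law and $\lambda$ the smallest nonzero eigenvalue of $I-K$. For real $t\ge 0$, put $P_t=e^{-t(I-K)}$ in continuous time and $P_t=K^{\lfloor t\rfloor}$ in discrete time. By reversibility, the density
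$$h_t(x,y)=P_t(x,y)/\pi(y)$$
is symmetric. The total variation distance from $x$ is
$$d_x(t)=\|P_t(x,\cdot)-\pi\|_{\rm TV}=\sum_y\pi(y)\,(1-h_t(x,y))^+ .$$

Fix a state $M$. Write $\tau^x$ for the hitting time of $M$ from $x$, and $\tau^\pi$ for its hitting time from a stationary start. **Hitting times that are added together are always independent.** Define a distance $d$, a tail $F$, a centre $m$ and a spread $\sigma$ as follows.

| | maximum total variation | separation from $0$ |
|---|---|---|
| $d(t)$ | $\max_x d_x(t)$ | $\max_y\,(1-h_t(0,y))$ |
| $F(t)$ | $\max\{\mathbb P(\tau^0>t),\mathbb P(\tau^n>t)\}$ | $\mathbb P(\tau^0+\tau^n>t)$ |
| $m$ | $\max\{\mathbb E\tau^0,\mathbb E\tau^n\}$ | $\mathbb E\tau^0+\mathbb E\tau^n$ |
| $\sigma^2$ | $\max\{\operatorname{Var}\tau^0,\operatorname{Var}\tau^n\}$ | $\operatorname{Var}\tau^0+\operatorname{Var}\tau^n$ |

The functions $d_x$, $d$ and $F$ are non-increasing. The mixing time is $T(\varepsilon)=\inf\{t\ge0:d(t)\le\varepsilon\}$. We consider four settings:

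- **(TV-c)** total variation in continuous time;
- **(TV-d)** total variation in discrete time, with $K(i,i)\ge\delta>0$ for all $i$;
- **(sep-c)** separation in continuous time;
- **(sep-d)** separation in discrete time, with $p_i+q_{i+1}\le1$ for all $i<n$.

Outside (TV-d), the symbol $\delta$ stands for $1$.

A sequence of chains has a *cutoff* if there are $t_n>0$ with $T_n(\varepsilon)/t_n\to1$ for every $\varepsilon\in(0,1)$. It has a *$(t_n,w_n)$ cutoff* if $0<w_n=o(t_n)$ and $|T_n(\varepsilon)-t_n|=O(w_n)$ for every $\varepsilon\in(0,1)$.

**Theorem 1** (Chen and Saloff-Coste [5, Theorems 1.3 and 1.4]). *For each $n$, take an irreducible birth and death chain on $\{0,\dots,n\}$, all in the same one of the four settings, with $\delta$ independent of $n$. Let the states $M_n$ satisfy*
$$\inf_n\pi_n([0,M_n])>0,\qquad \inf_n\pi_n([M_n,n])>0 .$$
*The following are equivalent:*

*(i) the sequence has a cutoff;*

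*(ii) $m_n\lambda_n\to\infty$;*

*(iii) $\sigma_n/m_n\to0$.*

*When they hold, there is an $(m_n,w_n)$ cutoff. Here $w_n=\sigma_n$, except in (sep-d), where $w_n=\max\{\sigma_n,1/\lambda_n\}$.*

In the notation of [5], the pair $(m_n,\sigma_n)$ is $(\theta_n,\alpha_n)$, $(\theta_n,\beta_n)$, $(s_n,b_n)$ and $(s_n,c_n)$ in the four settings respectively. We do not revisit the applications in [5], or its separate results on total variation from a prescribed endpoint.

### 1.2 Previous work

Diaconis and Saloff-Coste [7] proved a spectral criterion for separation cutoff, using the strong stationary duality of Diaconis and Fill [6]. Ding, Lubetzky and Peres [8] proved that total variation cutoff is equivalent to $\lambda_nT_n(1/4)\to\infty$. They located the cutoff at the largest expected hitting time of the median, with window $\sqrt{T_n(1/4)/\lambda_n}$.

Basu, Hermon and Peres [2] extended this criterion and window to trees, using Starr's maximal inequality. That window can be larger than the one in Theorem 1: for the Ehrenfest chain it has order $n\sqrt{\log n}$, whereas $\sigma_n\asymp n$. The recent general window bound of Pedrotti and Salez [13] involves a local Poincaré constant in place of $\lambda$, and does not locate the cutoff.

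The proof of Theorem 1 in [5] has three stages.

1. Separation is deduced from the theorem of [7], using the spectral formula for passage times, eigenvalue interlacing and the weighted Hardy inequalities of [3].
2. Setting (TV-c) uses the first stage and the equivalence of the two cutoffs from [8]. The window comes from mixing bounds at auxiliary quantiles and another use of the Hardy bounds.
3. Setting (TV-d) is deduced from (TV-c) by the comparison theorems of [4].

Two other works are close to ours in method. Martínez and Ycart [12] related cutoff to the hitting time of one state, for a fixed countable chain whose starting point goes to infinity. Hermon, Lacoin and Peres [9, Section 3] related both distances to hitting times of one state $z_n$, for lazy reversible chains with $\inf_n\pi_n(z_n)>0$. Our Lemma 3 is the path decomposition they use. Their mass assumption is unavailable in Theorem 1. For the Ehrenfest chain, for example, it fails for every choice of $z_n$.

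### 1.3 What is new

We control the error in the path decomposition by its *integral over time*. This integral is governed by
$$H=\mathbb E\tau^\pi ,$$
however small $\pi(M)$ is. Since $d$ and $F$ are monotone, an integral bound is enough. The result is the following estimate for a single chain, which appears to be new.

**Theorem 2.** *In each of the four settings, for every state $M$ and all $t\ge0$, $u>0$,*
$$d(t+u)\le F(t)+\frac{2H}{\delta u},\qquad F(t+u)\le d(t)+\frac{2H}{\delta u}. \tag{1}$$
*Consequently, for $\varepsilon\in(0,1)$ and $\eta=\frac13\min\{\varepsilon,1-\varepsilon\}$,*
$$|T(\varepsilon)-m|\le\frac{\sigma}{\sqrt\eta}+\frac{2H}{\delta\eta}. \tag{2}$$

For a central state $M$ we have $H=O(1/\lambda)$, and Theorem 1 follows quickly. The proof needs no earlier cutoff theorem, duality, coupling, auxiliary quantiles, Hardy inequality or maximal inequality. It also needs no transfer of cutoff between discrete and continuous time.

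The auxiliary lemmas are essentially classical, and we prove them all. We assume only textbook facts: the Markov property and first-step equations, the spectral theorem with Rayleigh's principle, Cramer's rule, and elementary inequalities.

## 2. Proof of Theorem 2

Put $g(t)=h_t(M,M)-1$ for $t\ge0$, and $g(t)=0$ for $t<0$.

**Lemma 3.** *For all states $x,y$ and all $t\ge0$,*
$$1-h_t(x,y)\le\mathbb P(\tau^x+\tau^y>t)-\mathbb E\,g(t-\tau^x-\tau^y),$$
*with equality if $x\le M\le y$.*

*Proof.* Keep only the paths from $x$ to $y$ that visit $M$. The strong Markov property gives
$$h_t(x,y)\ge\mathbb E\big[h_{t-\tau^x}(M,y);\ \tau^x\le t\big].$$
If $x\le M\le y$, no path is lost, so equality holds. By symmetry and the same decomposition,
$$h_r(M,y)=h_r(y,M)=\mathbb E\big[1+g(r-\tau^y);\ \tau^y\le r\big].$$
Substitute the second formula into the first. ∎

Let $1,\varphi_1,\dots,\varphi_n$ be an orthonormal eigenbasis of $I-K$ in $L^2(\pi)$, with eigenvalues $0<\lambda=\lambda_1\le\dots\le\lambda_n\le2$. Then $P_t\varphi_j=\rho_j(t)\varphi_j$, where $\rho_j(t)$ is $e^{-\lambda_jt}$ in continuous time and $(1-\lambda_j)^{\lfloor t\rfloor}$ in discrete time.

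In both cases, $v(x)=\mathbb E\tau^x$ is the unique solution of the first-step equations
$$v(M)=0,\qquad (I-K)v=1\ \text{ off }M. \tag{3}$$
In particular, $m$ and $H$ are the same in discrete and continuous time.

**Lemma 4.** *For every bounded interval $J\subset\mathbb R$, we have $\left|\int_Jg\right|\le2H$. In (TV-c) and (TV-d), we also have $\int_{\mathbb R}|g|\le H/\delta$.*

*Proof.* The function $f=\sum_{j=1}^n\varphi_j(M)\varphi_j/\lambda_j$ has mean zero and satisfies $(I-K)f=\mathbf 1_M/\pi(M)-1$. Hence $f(M)-f$ solves (3), and averaging over $\pi$ gives $H=f(M)$. We thus have the standard formulas (see [1, Chapters 2 and 3])
$$H=\sum_{j=1}^n\frac{\varphi_j(M)^2}{\lambda_j},\qquad g(t)=\sum_{j=1}^n\varphi_j(M)^2\rho_j(t)\quad(t\ge0).$$

In continuous time, $\lambda_j\int_0^t\rho_j=1-e^{-\lambda_jt}$. In discrete time, this quantity equals $1-(1-\lambda_j)^t$ at integers $t$ and is linear in between. In both cases it lies in $[0,2]$. So $\int_{-\infty}^tg\in[0,2H]$ for all $t$, which proves the first claim.

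For the second claim, it suffices to show that $\int_0^\infty|\rho_j|\le1/(\delta\lambda_j)$. This is an equality in continuous time. In (TV-d), the matrix $Q=(K-\delta I)/(1-\delta)$ is stochastic, so $\lambda_j\le2(1-\delta)$. Therefore $2-\lambda_j\ge2\delta\ge\delta\lambda_j$, and
$$\int_0^\infty|\rho_j|=\frac1{\min\{\lambda_j,\,2-\lambda_j\}}\le\frac1{\delta\lambda_j}.\qquad ∎$$

**Proof of (1) in separation.** We use the usual monotonicity argument [6, 8]. With $\Delta f(i)=f(i)-f(i+1)$,
$$\Delta(Kf)(i)=q_i\,\Delta f(i-1)+(1-p_i-q_{i+1})\,\Delta f(i)+p_{i+1}\,\Delta f(i+1).$$
So in (sep-d), $P_t$ preserves non-increasing functions, and hence also non-decreasing ones. The same holds in (sep-c), because $P_t=e^{-2t}e^{2tK'}$, where $K'=(I+K)/2$ satisfies the condition of (sep-d).

Since $h_t(x,\cdot)=P_t\mathbf 1_x/\pi(x)$, the function $h_t(0,\cdot)$ is non-increasing and $h_t(n,\cdot)$ is non-decreasing. Thus
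$$d(t)=1-h_t(0,n)\ge\max\{d_0(t),d_n(t)\}. \tag{4}$$

The equality case of Lemma 3 now reads $d(r)=F(r)-\mathbb E\,g(r-\tau^0-\tau^n)$. By Lemma 4,
$$\left|\int_t^{t+u}d(r)\,dr-\int_t^{t+u}F(r)\,dr\right|\le2H .$$
As $d$ and $F$ are non-increasing, both inequalities in (1) follow.

**Proof of (1) in total variation.** Take positive parts in Lemma 3 and average over $y\sim\pi$. This gives
$$d_x(r)\le\mathbb P(\tau^x>r)+\Big[\mathbb P(\tau^x\le r<\tau^x+\tau^\pi)+\mathbb E\,|g(r-\tau^x-\tau^\pi)|\Big].$$
The first term is at most $F(r)$, because the chain started from one of the two endpoints must pass through $x$ to reach $M$. The bracket is nonnegative, and its integral over $r\ge0$ is at most $H+H/\delta\le 2H/\delta$. Integrating over $[t,t+u]$ gives
$$u\,d_x(t+u)\le uF(t)+2H/\delta .$$
Maximizing over $x$ proves the first inequality.

For the second, the Markov property and Markov's inequality give, for every $x$,
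$$\mathbb P(\tau^x>t+u)\le\sum_yP_t(x,y)\,\mathbb P(\tau^y>u)\le d_x(t)+\mathbb P(\tau^\pi>u)\le d(t)+\frac Hu .$$

**Proof of (2).** Take $u=2H/(\delta\eta)$, so that the error terms in (1) equal $\eta$. By Chebyshev's inequality, $F(m+\sigma/\sqrt\eta)\le\eta$, and $F(r)\ge1-\eta$ for $r<m-\sigma/\sqrt\eta$. Hence
$$d(m+\sigma/\sqrt\eta+u)\le2\eta<\varepsilon,$$
while $d(t)\ge1-2\eta>\varepsilon$ whenever $0\le t<m-\sigma/\sqrt\eta-u$. ∎

## 3. Comparison with the spectral gap

Write
$$\mathcal E(f)=\langle f,(I-K)f\rangle_\pi=\sum_{i<n}\pi(i)p_i\,(\Delta f(i))^2 .$$
Then $\lambda$ is the minimum of $\mathcal E(f)/\operatorname{Var}_\pi f$ over non-constant $f$. Let $a=\min\{\pi([0,M]),\pi([M,n])\}$, and let $\tilde\sigma$ be the value of $\sigma$ for the continuous-time chain with the same $K$ and the same choice of distance.

**Lemma 5.** *In all four settings,*
$$H\le\frac1{a\lambda},\qquad \frac1\lambda\le\tilde\sigma\le m,\qquad \tilde\sigma^2\le\frac m{a\lambda},\qquad \tilde\sigma^2-m\le\sigma^2\le\tilde\sigma^2 .$$
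*Except possibly in (sep-d), we also have $\sigma^2\ge\delta\tilde\sigma^2$.*

*Proof.* Delete row and column $M$ from $I-K$. The resulting matrix $A$ is self-adjoint and positive definite, since it represents $\mathcal E$ on the functions vanishing at $M$. It splits into blocks $A_-$ and $A_+$, indexed by the states below and above $M$. One block may be empty. Let $\mu$ be the least eigenvalue of $A$. We claim that
$$a\lambda\le\mu\le\lambda. \tag{5}$$

For the upper bound, the test function $f=\varphi_1-\varphi_1(M)$ has $\mathcal E(f)=\lambda$ and $\pi(f^2)\ge1$. For the lower bound, as in [8], take an eigenfunction $f$ for $\mu$ supported on one block. It vanishes on a set of mass at least $a$, so $\pi(f)^2\le(1-a)\pi(f^2)$ by Cauchy–Schwarz. Hence
$$\mu\,\pi(f^2)=\mathcal E(f)\ge\lambda\operatorname{Var}_\pi f\ge a\lambda\,\pi(f^2).$$
This proves (5). By (3), $H=\langle 1,A^{-1}1\rangle_\pi\le1/\mu\le1/(a\lambda)$.

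Next we derive the passage-time formula of Karlin and McGregor [10]. Work in continuous time, and suppose $M\ge1$. For $z\ge0$, the function $\ell(x)=\mathbb Ee^{-z\tau^x}$ on $\{0,\dots,M-1\}$ solves $(zI+A_-)\ell=p_{M-1}\mathbf 1_{M-1}$. Deleting the last row and first column of $zI+A_-$ leaves a triangular matrix with diagonal $-p_0,\dots,-p_{M-2}$. Cramer's rule therefore gives
$$\mathbb Ee^{-z\tau^0}=\frac{p_0\cdots p_{M-1}}{\det(zI+A_-)} .$$
The first two logarithmic derivatives at $z=0$ yield
$$\mathbb E\tau^0=\operatorname{tr}A_-^{-1},\qquad \operatorname{Var}\tau^0=\operatorname{tr}A_-^{-2}.$$
These identities are trivial if $M=0$, and they hold likewise for $\tau^n$ and $A_+$. Consequently
$$\mu^{-2}\le\tilde\sigma^2\le m/\mu .$$
In particular $\tilde\sigma^2\le m\tilde\sigma$. Together with (5), this gives $1/\lambda\le\tilde\sigma\le m$ and $\tilde\sigma^2\le m/(a\lambda)$.

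It remains to compare $\sigma$ with $\tilde\sigma$ in discrete time. If $\tau$ is a discrete hitting time, its continuous counterpart $\tilde\tau$ is a sum of $\tau$ independent mean-one exponentials, independent of $\tau$. So
$$\mathbb E\tilde\tau=\mathbb E\tau,\qquad \operatorname{Var}\tilde\tau=\operatorname{Var}\tau+\mathbb E\tau, \tag{6}$$
and $\tilde\sigma^2-m\le\sigma^2\le\tilde\sigma^2$ follows.

In (TV-d), as in [5], apply (6) also to $Q=(K-\delta I)/(1-\delta)$. Its continuous hitting time has the law of $(1-\delta)\tilde\tau$, and by (6) has variance at least its mean. Thus $\mathbb E\tau\le(1-\delta)\operatorname{Var}\tilde\tau$. By (6) for $K$, this says $\operatorname{Var}\tau\ge\delta\operatorname{Var}\tilde\tau$. ∎

The last lemma is the standard eigenfunction lower bound [11, Chapter 12]. We apply it at an endpoint so that it also covers separation from $0$.

**Lemma 6.** *In all four settings, if $\lambda\le1/2$, then $d(t)\ge\frac12\,4^{-\lambda t}$.*

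*Proof.* Let $\psi$ be the mean-zero function with $\Delta\psi=|\Delta\varphi_1|$. Then $\mathcal E(\psi)=\mathcal E(\varphi_1)$. Also $|\psi(x)-\psi(y)|\ge|\varphi_1(x)-\varphi_1(y)|$ for all $x,y$, so $\operatorname{Var}_\pi\psi\ge\operatorname{Var}_\pi\varphi_1$. Hence $\psi$ minimizes $\mathcal E/\operatorname{Var}_\pi$ and is an eigenfunction for $\lambda$.

Since $\psi$ is monotone, $|\psi|$ is largest at some $x\in\{0,n\}$. Then
$$\rho_1(t)\,|\psi(x)|=|P_t\psi(x)-\pi(\psi)|\le2\,d_x(t)\,|\psi(x)| .$$
We have $d_x(t)\le d(t)$, by definition in total variation and by (4) in separation. Finally, $\rho_1(t)\ge4^{-\lambda t}$, because $e^{-\lambda}\ge1-\lambda\ge4^{-\lambda}$ for $\lambda\in[0,1/2]$. ∎

## 4. Proof of Theorem 1

We drop the index $n$. By hypothesis, $a$ and $\delta$ are bounded away from $0$. Also $m\ge n/2\to\infty$, since $\mathbb E\tau^0\ge M$ and $\mathbb E\tau^n\ge n-M$.

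Lemma 5 gives $\sigma\le w\le\tilde\sigma\le m$ and $1/\lambda\le w/\sqrt\delta$ in every setting. In particular, $w>0$ and $H=O(w)$. So (2) gives
$$|T(\varepsilon)-m|=O(w)\qquad\text{for each }\varepsilon\in(0,1), \tag{7}$$
whether or not there is a cutoff.

**(ii) ⇔ (iii).** By Lemma 5,
$$\frac1{(m\lambda)^2}\le\frac{\tilde\sigma^2}{m^2}\le\frac1{a\,m\lambda},\qquad 0\le\frac{\tilde\sigma^2-\sigma^2}{m^2}\le\frac1m\to0 .$$
So each of (ii) and (iii) is equivalent to $\tilde\sigma=o(m)$.

**(ii) ⇒ (i), with the stated time and window.** Under (ii), we have $w\le\tilde\sigma=o(m)$. Then (7) says that there is an $(m,w)$ cutoff.

**(i) ⇒ (ii).** Suppose there is a cutoff but $m\lambda$ is bounded along a subsequence. Along it, $\lambda\to0$. By (7), $T(1/2)=O(m)$, so $\lambda T(1/2)\le C$ along the subsequence, for some constant $C$. Cutoff gives $T(\varepsilon)/T(1/2)\to1$, and therefore $\limsup\lambda T(\varepsilon)\le C$ along the subsequence, for every $\varepsilon$. But once $\lambda\le1/2$, Lemma 6 gives
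$$\lambda T(\varepsilon)\ge\log_4\frac1{2\varepsilon}.$$
This exceeds $C$ for small $\varepsilon$, a contradiction. ∎

## References

1. D. Aldous and J. A. Fill, *Reversible Markov Chains and Random Walks on Graphs*, unfinished monograph, 2002.
2. R. Basu, J. Hermon and Y. Peres, Characterization of cutoff for reversible Markov chains, *Ann. Probab.* 45 (2017), 1448–1487.
3. G.-Y. Chen and L. Saloff-Coste, On the mixing time and spectral gap for birth and death chains, *ALEA* 10 (2013), 293–321.
4. G.-Y. Chen and L. Saloff-Coste, Comparison of cutoffs between lazy walks and Markovian semigroups, *J. Appl. Probab.* 50 (2013); arXiv:1304.4587.
5. G.-Y. Chen and L. Saloff-Coste, Computing cutoff times of birth and death chains, *Electron. J. Probab.* 20 (2015), no. 76. Theorem numbers refer to arXiv:1502.00361.
6. P. Diaconis and J. A. Fill, Strong stationary times via a new form of duality, *Ann. Probab.* 18 (1990), 1483–1522.
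7. P. Diaconis and L. Saloff-Coste, Separation cut-offs for birth and death chains, *Ann. Appl. Probab.* 16 (2006), 2098–2122.
8. J. Ding, E. Lubetzky and Y. Peres, Total variation cutoff in birth-and-death chains, *Probab. Theory Related Fields* 146 (2010), 61–85.
9. J. Hermon, H. Lacoin and Y. Peres, Total variation and separation cutoffs are not equivalent and neither one implies the other, *Electron. J. Probab.* 21 (2016); arXiv:1508.03913.
10. S. Karlin and J. McGregor, Coincidence properties of birth and death processes, *Pacific J. Math.* 9 (1959), 1109–1140.
11. D. A. Levin, Y. Peres and E. L. Wilmer, *Markov Chains and Mixing Times*, American Mathematical Society, 2009.
12. S. Martínez and B. Ycart, Decay rates and cutoff for convergence and hitting times of Markov chains with countably infinite state space, *Adv. in Appl. Probab.* 33 (2001), 188–205.
13. F. Pedrotti and J. Salez, The local product condition implies cutoff, arXiv:2607.05345, 2026.
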